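\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\dcp}{\delta_{\rm CP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tot}{{\rm tot}}

\title{Neutrino decay at neutrino telescopes: exact flavor regions for
arbitrary lifetimes and decay modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which flavor compositions decaying astrophysical
neutrinos can have at the Earth. We allow incomplete decay, cascades,
arbitrary branching ratios and daughter spectra, and any population of
sources. If the lightest state is stable, all decay models with given
lifetimes fill a quadrilateral whose corners are four explicit models.
If the lifetimes are free, six linear inequalities classify all
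scenarios. We show that invisible decay does not give the most
conservative lifetime limit. However, for the normal hierarchy, a limit
on a common invisible lifetime that follows from an upper bound on the
electron fraction holds for all decay modes once it is divided by 2.35.
Finally, we find an inequality between the flavor fractions that is
necessary and sufficient to establish CP violation with no knowledge of
the source or the decay scenario. It requires an electron fraction above
$\frac12\cos^2\theta_{13}$, and it does not require complete decay.
\end{abstract}

\noindent\textbf{Keywords:} neutrino lifetime, astrophysical flavor
ratios, leptonic CP violation

\section{Introduction}

Over cosmic distances even very slow decays change the mixture of
neutrino mass eigenstates, and with it the flavor composition at the
Earth~\cite{Beacom}. The survival of $\nu_i$ is governed by the single
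number $\kappa_i=m_i/\tau_i$. The flavor composition, however, also
depends on the decay products and on the energy that active daughters
retain. Neither is known.

Maltoni and Winter~\cite{MW} classified the possibilities under two
assumptions: all decays are complete, and active daughters are counted in
full whatever their energy. They mapped the resulting scenarios
numerically. They found that the scenario in which only $\nu_1$ survives
can be told apart from all others, and that it gives access to CP
violation for an unknown source (see also Refs.~\cite{Beacom2,Blum}).
IceCube data have since disfavored that scenario~\cite{BBW,BBM,Valera},
so incomplete decay is now the case of interest.

Later studies relaxed the two assumptions for particular decay modes.
Incomplete decay over cosmological distances has been computed for
invisible products~\cite{Baerwald,Song,Valera,Loss} and for daughters
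with the full parent energy~\cite{BBM}. Energy degradation has been
computed for decays into a neutrino and a scalar~\cite{AD,MilkyWay}.
Ref.~\cite{BBW} noted that any decay leaves the composition inside the
triangle spanned by the three mass eigenstates. Ref.~\cite{BBM} pointed
out that the decay mode is irrelevant when only the lightest state is
left, but that it matters in the transition region. Accordingly, the
authors of Ref.~\cite{Valera}, who disfavor
$\tau/m\lesssim20$--$450$~s/eV for invisible decay, caution that these
values do not carry over to other modes.

Here we treat all modes at once. We obtain the exact set of fluxes for
given lifetimes (Result~\ref{r:life} and the appendix), the exact region
of each scenario (Result~\ref{r:class}), a rule that turns invisible-decay
limits into limits for all modes (Result~\ref{r:conv}), and the exact
condition for establishing CP violation (Result~\ref{r:cp}). To our
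knowledge these four statements are new.

\textbf{Sources and propagation.}
We label a neutrino of energy $E$ at redshift $z$ by $\eps=E/(1+z)$,
which is constant in free flight. A source is labeled by
\begin{equation}
 \ell=\int_0^z\frac{dz'}{(1+z')^2H(z')}>0 .
\end{equation}
The probability to decay within $d\ell$ is $\kappa_i\,d\ell/\eps$, so
$\nu_i$ survives with probability~\cite{AD,Valera}
\begin{equation}
 p_i(t)=e^{-\kappa_it},\qquad t=\ell/\eps .
\end{equation}
Let $d\sigma_i(\eps,\ell)$ be the flux of $\nu_i$ that would arrive
without decay. It is arbitrary: spectra and flavor compositions may vary
from source to source and with energy. Neutrinos and antineutrinos are
summed throughout.

\textbf{Observables and mixing parameters.}
As in Ref.~\cite{MW}, we consider total rates with an energy weight
$w(\eps)\ge0$ common to all flavors. An example is the flux above a
threshold. Let $N_i$ be the weighted flux of $\nu_i$ at the Earth,
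$N_\tot=\sum_iN_i$ and $n_i=N_i/N_\tot$. The flavor fractions are
\begin{equation}
 f_\alpha=\sum_i|U_{\alpha i}|^2\,n_i .
\end{equation}
They are equivalent to the ratios $R=f_\mu/(f_e+f_\tau)$ and
$S=f_e/f_\tau$ of Ref.~\cite{MW}. We write
\begin{equation}
 \av{g}_i=\int w(\eps)\,g(\ell/\eps)\,d\sigma_i ,\qquad
 N_i^0=\av{1}_i ,\qquad n_i^0=N_i^0/N^0_\tot ,
\end{equation}
for averages over the sources and for the no-decay values, with
$0<N_i^0<\infty$.

We abbreviate $s_{ij}=\sin\theta_{ij}$, $c_{ij}=\cos\theta_{ij}$ and
$e_i=|U_{ei}|^2$. Numerical values are evaluations of closed formulas for
$s_{12}^2=0.308$, $s_{13}^2=0.02215$ and, where needed,
$0.435\le s_{23}^2\le0.585$. These are the best-fit values and the
$3\sigma$ range of Ref.~\cite{NuFit} (normal hierarchy, with
Super-Kamiokande data). They give $(e_1,e_2,e_3)=(0.677,0.301,0.022)$.

Section~\ref{s:models} defines the decay models and treats fixed
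lifetimes. Sections~\ref{s:id}--\ref{s:source} deal with the
identification of the scenario, the mass hierarchy and unknown sources.
Lifetime limits follow in Sec.~\ref{s:limits} and CP violation in
Sec.~\ref{s:cp}. Section~\ref{s:sum} gives our conclusions, and the
appendix covers an unstable lightest state.

\section{Decay models considered}\label{s:models}

Following Ref.~\cite{MW}, we call the lightest, middle and heaviest
states $\nu_L$, $\nu_M$ and $\nu_H$, and we assume that they propagate
incoherently. A decay yields invisible particles and possibly lighter
active neutrinos. The latter are collinear with the parent and carry
energy fractions $x_k$ with $\sum_kx_k\le1$. Invisible particles stay
invisible. The distribution of the final states is otherwise arbitrary,
and may depend on the energy and helicity of the parent.

We require that no decay increases the total weight:
\begin{equation}\label{e:weight}
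 \sum_kw(x_k\eps)\le w(\eps).
\end{equation}
This holds in two cases:
\begin{description}
\item[One daughter.] Each decay has at most one active daughter, and $w$
is non-decreasing. An example is the number flux above a threshold.
\item[Any number of daughters.] The ratio $w(\eps)/\eps$ is
non-decreasing, so that $w(x_k\eps)\le x_kw(\eps)$. An example is the
energy flux above a threshold. This case includes $\nu\to3\nu$.
\end{description}
Weight therefore moves only towards lighter states, and it never grows.
Hence every model obeys
\begin{equation}\label{e:order}
 N_H\le N_H^0,\quad N_H+N_M\le N_H^0+N_M^0,\quad N_\tot\le N^0_\tot,
 \quad N_i\ge N_i^0\ \text{ if $\nu_i$ is stable}.
\end{equation}

To go further we need the probability that $\nu_i$ has decayed into a
full-energy $\nu_j$ which is still present, when this is the only channel:
\begin{equation}
 h_{ij}(t)=\int_0^t du\,\kappa_i\,p_i(u)\,p_j(t-u).
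\end{equation}
This is the usual solution for a two-step radioactive chain.

\begin{result}\label{r:life}
Let $\nu_L$ be stable. Fix the sources, the weight, and the rates
$\kappa_M$ and $\kappa_H$. Some decay model produces the fluxes
$(N_L,N_M,N_H)$ if and only if
\begin{align}
 &N_H=\av{p_H}_H,\label{e:H}\\
 &\av{p_M}_M\le N_M\le\av{p_M}_M+\av{h_{HM}}_H,\label{e:M}\\
 &N_L^0\le N_L\le N^0_\tot-N_M-N_H.\label{e:L}
\end{align}
The allowed flavor compositions form the convex hull of those of four
models, in all of which active daughters keep the full energy:
\begin{center}
\begin{tabular}{ll}
{\rm(A)} $\nu_H,\nu_M\to$ invisible, &
{\rm(B)} $\nu_H,\nu_M\to\nu_L$,\\
{\rm(C)} $\nu_H\to\nu_M\to$ invisible, &
{\rm(D)} $\nu_H\to\nu_M\to\nu_L$.
\end{tabular}
\end{center}
\end{result}

\begin{proof}
No decay produces $\nu_H$, which gives Eq.~\eqref{e:H}. The lower bound
in Eq.~\eqref{e:M} counts the primary $\nu_M$ that survive.
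Equation~\eqref{e:L} is part of Eq.~\eqref{e:order}.

For the upper bound in Eq.~\eqref{e:M}, take a $\nu_H$ emitted with
$(\eps,\ell)$. It decays after a distance $u\eps$ with probability
$\kappa_Hp_H(u)\,du$. A daughter $\nu_M$ with energy fraction $x_k$ then
arrives with probability $p_M((t-u)/x_k)$. By Eq.~\eqref{e:weight}, the
expected weight that arrives as $\nu_M$ is
\begin{equation}\label{e:key}
 \sum_{k:\,\nu_M}w(x_k\eps)\,p_M\Big(\frac{t-u}{x_k}\Big)
 \le w(\eps)\,p_M(t-u).
\end{equation}
Integration over $u$ and over $d\sigma_H$ gives $\av{h_{HM}}_H$.

Conversely, consider models with a single full-energy daughter and
\begin{equation}
 {\rm Br}_{H\to M}=a,\qquad {\rm Br}_{H\to L}=(1-a)\,b,\qquad
 {\rm Br}_{M\to L}=b ,
\end{equation}
where $0\le a,b\le1$ and all other decays are invisible. Every neutrino
that leaves the pair $\{\nu_H,\nu_M\}$ becomes $\nu_L$ with probability
$b$. Thus
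\begin{equation}
 N_M=\av{p_M}_M+a\av{h_{HM}}_H,\qquad
 N_L=N_L^0+b\,(N_H^0+N_M^0-N_H-N_M).
\end{equation}
These values fill the trapezoid defined by Eqs.~\eqref{e:M}
and~\eqref{e:L}. Its corners $a,b\in\{0,1\}$ are the models (A)--(D).
Mixing is linear, and normalizing the flux maps convex hulls to convex
hulls. This proves the last statement.
\end{proof}

Equation~\eqref{e:key} shows why the daughter spectra drop out. A softer
daughter counts for less and also decays sooner, so both effects act in
the same direction. For given sources, a pair of lifetimes is excluded by
the flavor composition for \emph{every} decay mode exactly when the
quadrilateral misses the measured confidence region. Only four models
have to be computed.

\section{Identification of the scenario}\label{s:id}

We now let the lifetimes vary. A \emph{scenario} is a set $\Sigma$ of
states required to be stable. The other states may have any rate
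$0\le\kappa_i\le\infty$ and any decay modes. Define
$\rho_i=n_i/n_i^0$, so that $\sum_in_i^0\rho_i=1$, and the three regions
\begin{equation}\label{e:Q}
 Q_L:\ \rho_L\ge\max(1,\rho_H),\qquad
 Q_M:\ \rho_M\ge\max(1,\rho_H),\qquad
 Q_H:\ \rho_H\ge\max(1,\rho_M).
\end{equation}

\begin{result}\label{r:class}
For any sources and weight, the compositions allowed in scenario $\Sigma$
are exactly those in $\bigcap_{i\in\Sigma}Q_i$. They are listed in
Table~\ref{t:class}.
\end{result}

\begin{table}[t]
\centering
\begin{tabular}{cll}
\hline
No. & Stable states & Allowed region\\
\hline
\#1 & L, M, H & $\rho_L=\rho_M=\rho_H=1$\\
\#2 & L, M & $\rho_L\ge1$ and $\rho_M\ge1$\\
\#3 & L, H & $\rho_L\ge\rho_H\ge1$\\
\#4 & M, H & $\rho_M=\rho_H\ge1$\\
\#5 & H & $\rho_H\ge\max(1,\rho_M)$\\
\#6 & M & $\rho_M\ge\max(1,\rho_H)$\\
\#7 & L & $\rho_L\ge\max(1,\rho_H)$\\
\#8 & none & all mixtures\\
\hline
\end{tabular}
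\caption{Exact regions for arbitrary lifetimes and decay modes, numbered
as in Ref.~\cite{MW}. The complete-decay regions of that work are the
parts on which $\rho_i=0$ for all the other states.}
\label{t:class}
\end{table}

\begin{proof}
Put $\mu=N_\tot/N^0_\tot\le1$, so that $N_i/N_i^0=\mu\rho_i$. If $\nu_i$
is stable, Eq.~\eqref{e:order} gives $\mu\rho_i\ge1$, and hence
$\rho_i\ge1$. It also gives $\mu\rho_H\le1$, and hence
$\rho_i\ge\rho_H$. If $\nu_H$ is stable, then $N_H=N_H^0$. The second
inequality in Eq.~\eqref{e:order} then gives
$\mu\rho_M\le1=\mu\rho_H$. This proves necessity.

For the converse, take $n$ in the intersection. We first choose $\mu$ so
that $N_i=\mu N^0_\tot n_i$ obeys Eq.~\eqref{e:order}. If $\Sigma$ is
empty, $\mu=1/\max_i\rho_i$ works. Otherwise let $k$ minimize $\rho_k$
over $\Sigma$, and put $\mu=1/\rho_k$. Then $\mu\le1$, $\mu\rho_H\le1$,
and $\mu\rho_i\ge1$ for $i\in\Sigma$. It remains to check
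$N_H+N_M\le N_H^0+N_M^0$. For $k=M$ or $k=H$ this follows from
$\mu\rho_M\le1$. For $k=L$ it follows from $N_L=N_L^0$ and $\mu\le1$.

Next we realize these fluxes with full-energy daughters. The average
$\av{p_i}_i$ falls continuously from $N_i^0$ to zero as $\kappa_i$ grows,
so it takes every value in between.
\begin{enumerate}
\item Choose $\kappa_H$ to reproduce $N_H$.
\item If $N_M\ge N_M^0$, keep $\nu_M$ stable and set
${\rm Br}_{H\to M}=(N_M-N_M^0)/(N_H^0-N_H)$. Otherwise set this
branching ratio to zero and choose $\kappa_M$ to reproduce $N_M$.
\item If $N_L\ge N_L^0$, keep $\nu_L$ stable and let each remaining decay
yield $\nu_L$ with probability $(N_L-N_L^0)/(N_H^0+N_M^0-N_H-N_M)$.
Otherwise make these decays invisible and choose $\kappa_L$ to reproduce
$N_L$.
\end{enumerate}
Both ratios lie in $[0,1]$ by Eq.~\eqref{e:order}, with $0/0$ read as
zero. All states in $\Sigma$ have been kept stable.
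\end{proof}

The necessity part uses only Eq.~\eqref{e:order}. It therefore also holds
if invisible products decay back into active neutrinos, provided these
obey Eq.~\eqref{e:weight}.

A composition proves that $\nu_i$ is unstable exactly when it lies
outside $Q_i$. If $\nu_L$ is stable, it also bounds the surviving
fraction of $\nu_H$ from both sides. Indeed, Eq.~\eqref{e:order} allows
precisely the values $1/\rho_L\le\mu\le\min(1,1/\rho_H)$, so the sharp
range is
\begin{equation}
 \rho_H/\rho_L\le\av{p_H}_H/N_H^0\le\min(1,\rho_H).
\end{equation}

To apply these statements we need $n$ in terms of the flavor fractions.
Two affine combinations of the $f_\alpha$ provide it:
\begin{align}
 \eta&\equiv f_\mu-f_\tau-\frac{c_{13}^2\cos2\theta_{23}}{1-3s_{13}^2}\,
 (3f_e-1)=\Lambda\,(n_1-n_2),\label{e:eta}\\
 d&\equiv\frac{2f_e-c_{13}^2}{c_{13}^2\cos2\theta_{12}}
 =n_1-n_2-\lambda n_3 .\label{e:d}
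\end{align}
Here $\lambda=(1-3s_{13}^2)/(c_{13}^2\cos2\theta_{12})\simeq2.49$ and
$\Lambda=\Lambda_0+\Lambda_1\cos\dcp$, with
\begin{equation}
 \Lambda_0=-\frac{2\cos2\theta_{12}\cos2\theta_{13}\cos2\theta_{23}}
 {1-3s_{13}^2},\qquad
 \Lambda_1=s_{13}\sin2\theta_{12}\sin2\theta_{23}.
\end{equation}

It suffices to check these relations on the pure states, where $d$ takes
the values $1$, $-1$ and $-\lambda$. The combination $\eta$ vanishes on
$\nu_3$, and its three values add up to zero by unitarity. Its value on
$\nu_1$ is $\Lambda$, because
\begin{gather*}
 |U_{\mu1}|^2-|U_{\tau1}|^2=(s_{12}^2-c_{12}^2s_{13}^2)\cos2\theta_{23}
 +\Lambda_1\cos\dcp ,\\
 (s_{12}^2-c_{12}^2s_{13}^2)(1-3s_{13}^2)
 -c_{13}^2(3c_{12}^2c_{13}^2-1)=-2\cos2\theta_{12}\cos2\theta_{13}.
\end{gather*}
The coefficient $\Lambda$ is proportional to the determinant of the
matrix $|U_{\alpha i}|^2$ computed in Ref.~\cite{Fu}. The line $\eta=0$,
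onto which all compositions collapse when this determinant vanishes,
appears in Ref.~\cite{Chen}. For $\Lambda\ne0$, Eqs.~\eqref{e:eta}
and~\eqref{e:d} turn Table~\ref{t:class} into linear inequalities for the
$f_\alpha$. For $\Lambda=0$ only $f_e$ distinguishes between mixtures.

\section{Mass hierarchy}\label{s:hier}

If no state is known to be stable, scenario \#8 covers all mixtures for
either hierarchy. The small regions in which Ref.~\cite{MW} could
determine the hierarchy without further assumptions therefore disappear
once incomplete decays are admitted.

If the lightest state is stable, Result~\ref{r:class} gives
\begin{equation}\label{e:hier}
 \text{normal: }\ \rho_1\ge\max(1,\rho_3),\qquad
 \text{inverted: }\ \rho_3\ge\max(1,\rho_2).
\end{equation}
The two regions overlap exactly in the triangle $\rho_1\ge\rho_3\ge1$.
For $\Lambda\neq0$, every other allowed composition fixes the hierarchy.

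For equal $n_i^0$, which approximates a pion beam source, the condition
$\rho_1\ge1$ selects $4/9$ of the area of all mixtures. The part of it
with $\rho_3>\rho_1$ has area $1/18$, and so has the overlap. Each region
thus has area $7/18$, and six sevenths of it is unambiguous.

\section{Unknown source or diffuse flux}\label{s:source}

The sources enter Result~\ref{r:class} only through the three numbers
$n_i^0$. If no $\nu_\tau$ are produced, then
\begin{equation}
 n_i^0=X\,e_i+(1-X)\,|U_{\mu i}|^2 ,
\end{equation}
where $X$ is the weighted average of the electron fraction at the
sources. Muon damped, pion beam and neutron beam sources have $X=0$,
$1/3$ and $1$. For an unknown source we take the union of the regions
over $0\le X\le X_{\max}$.

The regions in Eq.~\eqref{e:hier} are nested. As $X$ grows, $n_1^0$
increases and $n_3^0$ decreases. The union for the normal hierarchy is
therefore the region at $X=0$:
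\begin{equation}
 n_1\ge|U_{\mu1}|^2,\qquad n_3\,|U_{\mu1}|^2\le n_1\,|U_{\mu3}|^2 .
\end{equation}
The ratio $n_2^0/n_3^0$ increases with $X$, so the union for the inverted
hierarchy is the region at $X=X_{\max}$.

There are also tests that need neither $\dcp$ nor the hierarchy. If
$\nu_j$ is stable, with $j=2$ or $3$, then $n_j\ge n_j^0$ and
\begin{equation}
 f_e\le e_1-n_j^0\,(e_1-e_j).
\end{equation}
Take $X\le1/3$ and our range of $\theta_{23}$. Then
$n_3^0\ge(e_3+2c_{13}^2s_{23}^2)/3>0.290$ and
$n_2^0\ge\min\{e_2,(c_{12}c_{23}-s_{12}s_{23}s_{13})^2\}>0.223$. Hence
$f_e>0.49$ proves that $\nu_3$ is unstable, and $f_e>0.60$ proves that
both $\nu_2$ and $\nu_3$ are. The identification of the $\nu_1$ scenario
in Ref.~\cite{MW} thus extends to incomplete decays of any kind.

\section{Lifetime limits for all decay modes}\label{s:limits}

We next show how a limit derived for invisible decay constrains the other
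modes. Here we can drop the assumption of a common weight. A linear
comparison of event counts takes the form
\begin{equation}
 F\equiv\sum_i\int c_i(\eps)\,d\Phi_i(\eps)\le0 ,
\end{equation}
where $d\Phi_i$ is the arriving flux of $\nu_i$. The functions $c_i$ may
contain different effective areas for the three flavors. Let
$F_{\rm inv}(\kappa_M,\kappa_H)$ be the value of $F$ for invisible decay,
with the same sources and the same $\kappa_L$.

\begin{result}\label{r:conv}
Suppose that $c_L\ge0$ and $c_H\le0$. Suppose also that, for some
$0\le r<1$, the $\nu_M$ daughters of every $\nu_H$ decay obey
\begin{equation}\label{e:r}
 \sum_{k:\,\nu_M}\max\{-c_M(x_k\eps),0\}\le r\,|c_H(\eps)| .
\end{equation}
Then, for any sources,
\begin{equation}
 F\ge F_{\rm inv}(\kappa_M,\kappa'),\qquad
 \kappa'=\min\{(1-r)\kappa_H,\ \kappa_M\}.
\end{equation}
If the test excludes invisible decay with rates $(\kappa_M,\kappa')$, it
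excludes all these models with rates $(\kappa_M,\kappa_H)$.
\end{result}

\begin{proof}
Surviving primary $\nu_L$ and $\nu_M$ contribute equally to both sides.
Daughter $\nu_L$ can only increase $F$. The argument leading to
Eq.~\eqref{e:key}, with Eq.~\eqref{e:r} in place of
Eq.~\eqref{e:weight}, shows that a primary $\nu_H$ and its $\nu_M$
daughters contribute at least $-|c_H(\eps)|\,g(t)$, where
$g=p_H+r\,h_{HM}$. Since $dh_{HM}/dt=\kappa_Hp_H-\kappa_Mh_{HM}$,
\begin{equation}
 \frac{dg}{dt}=-(1-r)\kappa_H\,p_H-\kappa_M\,r\,h_{HM}\le-\kappa'g .
\end{equation}
With $g(0)=1$ this gives $g(t)\le e^{-\kappa't}$. The contribution is
therefore at least $-|c_H(\eps)|\,e^{-\kappa't}$, which is that of an
invisibly decaying $\nu_H$ with rate $\kappa'$.
\end{proof}

As an application, take the normal hierarchy, a stable $\nu_1$, and an
upper limit $f_e\le\bar f$ with $e_2\le\bar f<e_1$. Then
$c_i=(e_i-\bar f)\,w$. By Eq.~\eqref{e:weight}, Eq.~\eqref{e:r} holds
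for all our models with $r=(\bar f-e_2)/(\bar f-e_3)$, and
\begin{equation}
 1-r=\frac{e_2-e_3}{\bar f-e_3}>\frac{e_2-e_3}{e_1-e_3}\simeq0.426 .
\end{equation}
Suppose the limit excludes invisible decay with
$\tau_2/m_2=\tau_3/m_3=T$. If $\kappa_2$ and $\kappa_3$ are both at least
$1/[(1-r)T]$, then $\kappa_2$ and $\kappa'$ are both at least $1/T$.
Because $F_{\rm inv}$ is non-decreasing in both rates, such a model is
excluded as well. Every allowed model therefore satisfies
\begin{equation}\label{e:235}
 \max\Big(\frac{\tau_2}{m_2},\frac{\tau_3}{m_3}\Big)>(1-r)\,T
 >\frac{T}{2.35}.
\end{equation}
The factor does not depend on the sources, on $\theta_{23}$ or on $\dcp$.
The argument holds for each source population separately, so it survives
profiling over the astrophysical unknowns.

Some weakening is unavoidable. By Result~\ref{r:life}, this test is most
easily passed by the cascade (C), in which daughter $\nu_2$ dilute the
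electron fraction. As an illustration take equal $n_i^0$, a single value
of $t$, $\bar f=1/2$, and $y=\kappa_2t=\kappa_3t$. The limit then reads
\begin{equation}
\begin{array}{lll}
 \text{(B)}&(e_1-\frac13)\,e^{-y}\ge e_1-\frac12,&\quad y\le0.66,\\[3pt]
 \text{(A)}&e_1\,e^{-y}\ge e_1-\frac12,&\quad y\le1.34,\\[3pt]
 \text{(C)}&[e_1+(\frac12-e_2)\,y]\,e^{-y}\ge e_1-\frac12,&\quad y\le1.76.
\end{array}
\end{equation}
The last line is the exact limit for all modes. The customary benchmarks
(A) and (B) overstate the lifetime limit by factors of about 1.3 and 2.6.

\section{Can CP violation be established without knowing the scenario?}
\label{s:cp}

Assume that terrestrial experiments have fixed the three mixing angles.
We call a value of $\dcp$ \emph{compatible} with a composition $f$ if some
decay model produces $f$ for that value. By scenario \#8 of
Table~\ref{t:class}, this means that $f$ is a mixture of the three mass
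eigenstates. Below, $f$ is compatible with at least one value, the true
one.

\begin{result}\label{r:cp}
{\rm(i)} If $f_e\le\frac12c_{13}^2$, then $\dcp=0$ or $\dcp=\pi$ is
compatible with $f$.

{\rm(ii)} If $f_e>\frac12c_{13}^2$, then $\dcp$ is compatible if and only
if $\Lambda_0+\Lambda_1\cos\dcp$ lies in the closed interval between
$\eta/d_+$ and $\eta/d$, where $d_+=(f_e-e_3)/(e_1-e_3)$.

{\rm(iii)} Let $|\Lambda_0|<\Lambda_1$. Then $f$ excludes both $\dcp=0$
and $\dcp=\pi$ if and only if
\begin{equation}\label{e:wit}
 \Big|f_\mu-f_\tau-\cos2\theta_{23}
 \Big(1-\frac{1+s_{13}^2}{c_{13}^2}f_e\Big)\Big|
 <s_{13}\tan2\theta_{12}\sin2\theta_{23}
 \Big(\frac{2f_e}{c_{13}^2}-1\Big).
\end{equation}
\end{result}

The condition in (iii) holds for $0.414<s_{23}^2<0.586$, which contains
our range of $\theta_{23}$.

\begin{proof}
Put $\Delta=n_1-n_2$ and $\Lambda_\pm=\Lambda_0\pm\Lambda_1$. At fixed
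$f_e$, Eq.~\eqref{e:d} gives $\Delta=d+\lambda n_3$. As the mixture
varies, $\Delta$ fills an interval $I$ that does not depend on $\dcp$. By
Eq.~\eqref{e:eta}, a phase is compatible exactly when
$\eta\in\Lambda I$.

(i) Here $-\lambda\le d\le0$. The mixture with $n_3=-d/\lambda$ and
$n_1=n_2$ shows that $0\in I$. Let $\Lambda$ and $\Delta$ be the true
values. If $\Lambda=0$, then $\eta=0$ and every phase is compatible.
Otherwise put $\Lambda'=\Lambda_+$ for $\Lambda>0$ and
$\Lambda'=\Lambda_-$ for $\Lambda<0$. Then $0<\Lambda/\Lambda'\le1$, so
$\Delta\Lambda/\Lambda'\in I$ and $\eta\in\Lambda'I$.

(ii) Here $d>0$, so $n_1>n_2$. The remaining constraints are $n_3\ge0$
and $2n_2=1-d-(1+\lambda)n_3\ge0$. They give $I=[d,d_+]$ with
$d_+=(d+\lambda)/(1+\lambda)=(f_e-e_3)/(e_1-e_3)$.

(iii) Inserting the definitions shows that Eq.~\eqref{e:wit} is
$|\eta-\Lambda_0d|<\Lambda_1d$. This is equivalent to $d>0$ together with
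$\Lambda_-<\eta/d<\Lambda_+$. Suppose it holds. Since
$\Lambda_-<0<\Lambda_+$ and $\eta/d_+$ lies between $0$ and $\eta/d$, the
interval in (ii) contains neither $\Lambda_+$ nor $\Lambda_-$.

Suppose instead that it fails. For $d\le0$ we use (i). For $d>0$ and
$\eta/d\ge\Lambda_+$, the interval in (ii) contains both the true
$\Lambda\le\Lambda_+$ and $\eta/d$, so it contains $\Lambda_+$. The case
$\eta/d\le\Lambda_-$ is symmetric.
\end{proof}

To exclude CP conservation, the proof uses only that the flux is an
incoherent mixture of mass eigenstates. Equation~\eqref{e:wit} can
therefore be applied in any energy bin, for any source, and for other new
physics that preserves this property. If the angles are uncertain, it
must hold for all their allowed values.

Using Eqs.~\eqref{e:eta} and~\eqref{e:d}, we can state the criterion in
terms of the true mixture:
\begin{equation}
 \lambda\,n_3<\big(1-\Lambda/\Lambda_\pm\big)(n_1-n_2),
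\end{equation}
with $\Lambda_+$ for $\Lambda\ge0$ and $\Lambda_-$ otherwise. For
$\theta_{23}=\pi/4$ the first bracket is $1-|\cos\dcp|$. The case treated
in Ref.~\cite{MW} is the single point $n_1=1$. The full region is much
larger:
\begin{description}
\item[Stable $\nu_2$.] If $n_3=0$, any excess of $\nu_1$ over $\nu_2$
suffices, for every CP-violating phase. An example is the complete decay
$\nu_3\to\nu_1$ with full-energy daughters.
\item[Incomplete decay.] Take a pion beam source, $\theta_{23}=\pi/4$ and
$\cos\dcp=0$, so that $n_i^0=1/3$. Let a fraction $D$ of both $\nu_2$ and
$\nu_3$ survive. The criterion is $D<1/(1+\lambda)\simeq0.29$ in model
(A), and $D<3/(3+\lambda)\simeq0.55$ in model (B).
\end{description}

Both $R$ and $S$ are needed. A value of $f_\mu$ alone is compatible with
a phase if it lies between $\min_i|U_{\mu i}|^2$ and
$\max_i|U_{\mu i}|^2$. This interval always contains $1/3$. Its lower end
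is concave in $\cos\dcp$ and its upper end is convex, so both are most
extreme at $\cos\dcp=\pm1$. Hence $R$ alone never excludes CP
conservation unless the scenario is known independently.

The threshold in (i) is $f_e\simeq0.489$, whereas the IceCube best fit
for the diffuse flux is $f_e\simeq0.30$~\cite{IceCube}. If that value is
confirmed, no gain in precision on this composition can establish CP
violation without assumptions on the decays. One would need a source or
an energy range that is much richer in $\nu_e$.

\section{Summary and conclusions}\label{s:sum}

We have extended the classification of Ref.~\cite{MW} to arbitrary
lifetimes, daughter spectra and source populations, and have solved it in
closed form. For a stable lightest state and given lifetimes, four models
span all possible flavor compositions. For free lifetimes,
Eq.~\eqref{e:Q} decides which states must be unstable.
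Equation~\eqref{e:235} converts limits on invisible decay into limits on
all modes. Equation~\eqref{e:wit} gives the full region in which the
flavor composition establishes CP violation, with no prior identification
of the scenario.

The regions are exact for the whole class of models in
Sec.~\ref{s:models}. A specific model, for instance one with fixed masses
and two-body kinematics, may fill only part of them. We have not fitted
any data and quote no new experimental limit. In particular, the limits
of Ref.~\cite{Valera} also use spectral shapes, so Eq.~\eqref{e:235} does
not apply to them as they stand. The natural next step is to evaluate
models (A)--(D) against the measured flavor fluxes above a threshold.

\appendix
\section{Unstable lightest state}

Result~\ref{r:life} has an exact counterpart for $\kappa_L>0$. We assume
here that each decay has at most one active daughter, and that the
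distribution of its type and energy fraction depends only on the type of
the parent. The weight $w$ is non-decreasing.

For $0<x\le1$, consider the model in which $\nu_H\to\nu_M$ with energy
fraction $x$ and $\nu_M\to\nu_L$ with the full energy. Its fluxes are
\begin{align}
 N_M(x)&=\av{p_M}_M+\int d\sigma_H\,w(x\eps)\int_0^tdu\,
 \kappa_Hp_H(u)\,p_M\Big(\frac{t-u}{x}\Big),\\
 N_L(x)&=\av{p_L}_L+\av{h_{ML}}_M+\int d\sigma_H\,w(x\eps)\int_0^tdu\,
 \kappa_Hp_H(u)\,h_{ML}\Big(\frac{t-u}{x}\Big).
\end{align}
We use the label $x=0$ for model (B), so that
\begin{equation}
 N_M(0)=\av{p_M}_M,\qquad
 N_L(0)=\av{p_L}_L+\av{h_{ML}}_M+\av{h_{HL}}_H .
\end{equation}
The fluxes $(N_L,N_M,N_H)$ are attainable if and only if
$N_H=\av{p_H}_H$ and there is a probability measure $q$ on $[0,1]$ with
\begin{equation}
 N_M=\int N_M(x)\,dq(x),\qquad
 \av{p_L}_L\le N_L\le\int N_L(x)\,dq(x).
\end{equation}

To see necessity, let $q$ on $(0,1]$ describe the decays $\nu_H\to\nu_M$
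of a given model, and put the remaining probability at $x=0$. This
reproduces $N_M$. Now replace every other decay of $\nu_H$, and every
decay of $\nu_M$, by a full-energy decay into $\nu_L$. This cannot lower
$N_L$, since both the weight and the survival probability of a daughter
are non-decreasing in its energy. The new model has
$N_L=\int N_L(x)\,dq$. The lower bound counts the surviving primaries.

For sufficiency, start from the model defined by $q$ and make each decay
into $\nu_L$ invisible with probability $1-b$. This leaves $N_M$ and
$N_H$ unchanged, while $N_L$ runs linearly over the stated interval as
$b$ goes from $0$ to $1$.

\end{document}
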